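\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ty}{\tilde{y}}
\newcommand{\ts}{\tilde{\sigma}}

\begin{document}

\begin{center}{\large \bf An elementary derivation of the exact Wigner surmise
type formulas for the bulk spacing distributions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{quote}\small
Forrester and Witte expressed the bulk spacing densities of the orthogonal,
unitary and symplectic random matrix ensembles in terms of Painlev\'e
transcendents, in a form resembling the Wigner surmise. Starting from the same
gap probabilities as they do, we obtain all three formulas from one short
calculation, with no use of the transformation theory of the Painlev\'e
equations. The known differential equation says that an explicit function is a
root of a quadratic, and the required differential equation is the formula for
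the discriminant of that quadratic.
\end{quote}

\vspace{.5cm}
The energy levels of a chaotic quantum system are commonly compared with random
matrix theory through the density $p_\beta(s)$ of the distance between
neighbouring levels, measured in units of the mean spacing \cite{Me91}. Here
$\beta=1,2,4$ labels orthogonal, unitary and symplectic symmetry. Wigner's
surmise approximates $p_1(s)$ by $(\pi s/2)e^{-\pi s^2/4}$, in which the
prefactor is minus the derivative of the exponent. Forrester and Witte
\cite{FW00} discovered that the exact densities have a similar structure. Our
purpose is to give a simpler proof of their result.

The densities are determined by the probability $E_\beta(0;s)$ that an interval
of length $s$ is free of eigenvalues, according to
\begin{equation}\label{pE}
p_\beta(s)=\frac{d^2}{ds^2}E_\beta(0;s).
\end{equation}
We take as known the evaluations of $E_\beta(0;s)$ from which \cite{FW00}
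starts. Jimbo, Miwa, M\^ori and Sato \cite{JMMS80} proved that
\begin{equation}\label{E2}
E_2(0;s)=\exp\int_0^{\pi s}\frac{\sigma(t)}{t}\,dt,
\end{equation}
where
\begin{equation}\label{s}
(t\sigma'')^2+4(t\sigma'-\sigma)\big(t\sigma'-\sigma+(\sigma')^2\big)=0,
\qquad \sigma(t)\sim-\frac{t}{\pi}-\frac{t^2}{\pi^2}.
\end{equation}
(All boundary conditions refer to $t\to0^+$.) From the work of Tracy and Widom
on the Bessel kernel \cite{TW94b}, Forrester obtained (see
\cite[\S3.2]{Fo05})
\begin{align}
E_1(0;s)&=\exp\Big(-\int_0^{(\pi s/2)^2}\frac{\sigma_B(t)}{t}\,dt\Big),
\label{E1}\\
E_4(0;s)&=\frac12E_1(0;2s)+
\frac12\exp\Big(-\int_0^{(\pi s)^2}\frac{\sigma_{B+}(t)}{t}\,dt\Big),
\label{E4}
\end{align}
where $\sigma_B(t)\sim t^{1/2}/\pi$ and $\sigma_{B+}(t)\sim t^{3/2}/(3\pi)$ are
both solutions of
\begin{equation}\label{sB}
(ty'')^2+y'(y-ty')(4y'-1)-\tfrac14(y')^2=0.
\end{equation}
The exponentials in (\ref{E2}), (\ref{E1}) and (\ref{E4}) are the classical
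Fredholm determinants of the sine kernel, of its even part and of its odd part
\cite{Ga61,Me91}. In particular they are entire functions of $s$, and are
positive and non-increasing for $s\ge0$.

We know of three routes to the formulas of \cite{FW00}. The original one uses
the solution by Cosgrove and Scoufis \cite{CS93} of a class of second degree
equations. This expresses $\sigma_B$ through a Painlev\'e V transcendent, which
is then reinterpreted with a second choice of parameters; the case $\beta=2$
calls for a different parametrization. The second route \cite{WF00}, for
$\beta=2$, identifies $-dE_2/ds$ with a gap probability next to a spectrum
singularity, and evaluates this by applying the Tracy--Widom formalism to the
finite Cauchy ensemble and taking a scaling limit. The third \cite{FW02,FW04}
identifies the finite $N$ analogues of the derivatives with $\tau$-functions in
Okamoto's theory \cite{Ok87}, and again takes a scaling limit. In this work
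(\ref{s}) and (\ref{sB}) are treated together and directly. The only tools are
differentiation, the discriminant of a quadratic, and comparison of
coefficients.

The result to be proved is as follows. Among functions which are real analytic
for $t>0$ and are given near $0$ by a convergent power series in $t^{1/2}$,
each of the three problems
\begin{equation}\label{t2}
\begin{gathered}
(t\ts'')^2+4(t\ts'-\ts)\big(t\ts'-\ts+(\ts')^2\big)-4(\ts')^2=0,\\
\ts(t)\sim-\frac{t^3}{3\pi};
\end{gathered}
\end{equation}
\begin{equation}\label{t1}
\begin{gathered}
(t\ts_B'')^2=\big(4(\ts_B')^2-\ts_B'\big)(t\ts_B'-\ts_B)
+\tfrac94(\ts_B')^2-\tfrac32\ts_B'+\tfrac14,\\
\ts_B(t)\sim\frac t3-\frac{t^2}{45}+\frac{8t^{5/2}}{135\pi};
\end{gathered}
\end{equation}
\begin{equation}\label{t4}
\begin{gathered}
(t\ts_{B+}'')^2=\big(4(\ts_{B+}')^2-\ts_{B+}'\big)(t\ts_{B+}'-\ts_{B+})
+\tfrac{25}4(\ts_{B+}')^2-\tfrac52\ts_{B+}'+\tfrac14,\\
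\ts_{B+}(t)=\frac t5\big(1+O(t)\big)
+\frac{8t^{7/2}}{3^3\cdot5^3\cdot7\pi}\big(1+O(t)\big)
\end{gathered}
\end{equation}
has exactly one solution, where in (\ref{t4}) each $O(t)$ denotes a series in
integer powers of $t$.\footnote{In the arXiv version of \cite{FW00} three primes
are missing from the right side of the equation in (\ref{t4}). This is a
misprint: without them the equation would read $0=1/4$ at $t=0$.}
In terms of these solutions, for all $s>0$,
\begin{align}
p_2(s)&=-\frac{\ts(\pi s)}{s}\exp\int_0^{\pi s}\frac{\ts(t)}{t}\,dt,
\label{p2}\\
p_1(s)&=\frac{2\ts_B((\pi s/2)^2)}{s}
\exp\Big(-\int_0^{(\pi s/2)^2}\frac{\ts_B(t)}{t}\,dt\Big),\label{p1}\\
p_4(s)&=2p_1(2s)+\frac{2\pi^2s}{3}\Big(\ts_{B+}((\pi s)^2)-1\Big)
\exp\Big(-\int_0^{(\pi s)^2}\frac{\ts_{B+}(t)}{t}\,dt\Big).\label{p4}
\end{align}

\medskip
We begin the proof by observing that $y=-\sigma$, $y=\sigma_B$ and
$y=\sigma_{B+}$ all satisfy
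\begin{equation}\label{y}
(ty'')^2=4(y')^2(ty'-y)+a^2(y')^2+2by'(ty'-y)+c(ty'-y)^2,
\qquad y\sim\kappa t^{a+1},
\end{equation}
with the following constants.
\[
\begin{array}{c|cccc|c}
y&a&b&c&\kappa&\ty\\ \hline
-\sigma&0&0&-4&1/\pi&-\ts\\
\sigma_B&-1/2&-1/2&0&1/\pi&\ts_B\\
\sigma_{B+}&1/2&-1/2&0&1/(3\pi)&\ts_{B+}
\end{array}
\]
By the properties of the determinants noted below (\ref{sB}), $y$ is analytic
and non-negative for $t>0$, and is a convergent series in $t^{1/2}$ near $0$.
In fact $y>0$. A zero at $t_0>0$ would have order $m\ge2$, and then the left
side of (\ref{y}) would vanish to order exactly $2m-4$ and the right side to
order at least $2m-2$. We may therefore \emph{define} the functions in the last
column of the table by
\begin{equation}\label{def}
\ty=y+a+1-\frac{ty'}{y}.
\end{equation}
They are analytic for $t>0$, and near $0$ are convergent series in $t^{1/2}$
without constant term.

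With this definition (\ref{p2})--(\ref{p4}) are immediate. Indeed
\begin{equation}\label{der}
-\frac{d}{dx}\exp\Big(-\int_0^x\frac{y}{t}\,dt\Big)
=\frac{y(x)}{x}\exp\Big(-\int_0^x\frac{y}{t}\,dt\Big)
=\kappa x^a\exp\Big(-\int_0^x\frac{\ty}{t}\,dt\Big),
\end{equation}
because the last two expressions have the same logarithmic derivative and their
ratio tends to $1$ as $x\to0$. The three cases of (\ref{der}) are the three
derivative identities of \cite{FW00}. Taking $x=\pi s$, $(\pi s/2)^2$ and
$(\pi s)^2$ respectively, they read
\begin{gather*}
\frac{d}{ds}E_2(0;s)=-\exp\int_0^{\pi s}\frac{\ts}{t}\,dt,\qquad
\frac{d}{ds}E_1(0;s)=-\exp\Big(-\int_0^{(\pi s/2)^2}\frac{\ts_B}{t}\,dt\Big),\\
\frac{d}{ds}\Big(E_4(0;s)-\frac12E_1(0;2s)\Big)
=-\frac{\pi^2s^2}{3}\exp\Big(-\int_0^{(\pi s)^2}\frac{\ts_{B+}}{t}\,dt\Big).
\end{gather*}
By (\ref{pE}), one more differentiation gives (\ref{p2})--(\ref{p4}).

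\medskip
The substance of the result is the differential equation for $\ty$. Write
\[
z=t\ty'-\ty,\qquad g=(a+2)\ty'+b.
\]
We claim that
\begin{equation}\label{main}
(t\ty'')^2=g^2+\big(4(\ty')^2+2b\ty'\big)z+cz(z+2a).
\end{equation}
For the three rows of the table this is the equation in (\ref{t2}), (\ref{t1})
and (\ref{t4}) respectively. By analyticity it is enough to prove (\ref{main})
for small $t>0$, where the boundary conditions on $\sigma$, $\sigma_B$ and
$\sigma_{B+}$ show that $y$, $y'$ and $y''$ are non-zero. Put
\[
\xi=t-\frac{y}{y'},\qquad w=\frac{ty'}{y}-1,\qquad r=\frac{ty''}{y'},
\]
so that $\ty=y+a-w$. Directly from these definitions,
\begin{equation}\label{id}
\xi=(t-\xi)w,\qquad t\xi'=(t-\xi)r\ne0,\qquad (t-\xi)\ty'=y+w-r.
\end{equation}
Subtracting $\ty-a=y-w$ from the last identity gives $z+a-\xi\ty'=2w-r$, while
multiplying it by $w$ gives $\xi\ty'=w(y+w-r)$. Now consider the quadratic in
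$\lambda$
\begin{align}
P(t,\lambda)&=(z+a-\lambda\ty')^2-4\lambda\ty'-(a^2+2b\lambda+c\lambda^2)
\label{P1}\\
&=\big((\ty')^2-c\big)\lambda^2-2(z\ty'+g)\lambda+z(z+2a).\label{P2}
\end{align}
At $\lambda=\xi$ the first two terms of (\ref{P1}) are
$(2w-r)^2-4w(y+w-r)=r^2-4wy$. On the other hand (\ref{y}), divided by $(y')^2$,
reads $r^2-4wy=a^2+2b\xi+c\xi^2$. Thus the equation for $y$ says precisely that
\begin{equation}\label{root}
P(t,\xi)=0.
\end{equation}
Next, since $z'=t\ty''$, (\ref{P1}) and (\ref{id}) give the partial derivative
\[
P_t(t,\xi)=\big(2(2w-r)(t-\xi)-4\xi\big)\ty''=-2t\xi'\ty''.
\]
Differentiating (\ref{root}) and cancelling $\xi'$ therefore shows
\begin{equation}\label{slope}
P_\lambda(t,\xi)=2t\ty''.
\end{equation}
But the square of the slope of a quadratic at a root is its discriminant. Hence,
by (\ref{P2}),
\[
(t\ty'')^2=(z\ty'+g)^2-\big((\ty')^2-c\big)z(z+2a),
\]
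and on expanding the right side this is (\ref{main}).

\medskip
The boundary conditions can be read off from (\ref{slope}), which written out is
\begin{equation}\label{bc}
t\ty''+(a+2)\ty'+b=\big((\ty')^2-c\big)\xi-z\ty'.
\end{equation}
Here, by (\ref{def}),
\[
\xi=t-\frac{t}{a+1+y-\ty}
=\frac{at}{a+1}+\frac{t(y-\ty)}{(a+1)^2}-\frac{t(y-\ty)^2}{(a+1)^3}+\cdots.
\]
A term $t^m$ of $\ty$ contributes $m(m+a+1)t^{m-1}\ne0$ to the left side of
(\ref{bc}). The right side is $O(1)$, so $\ty$ has no term $t^{1/2}$. The right
side is then $O(t)$, and comparing terms up to order $t$ gives
\[
\ty=At+Bt^2+O(t^{5/2}),\qquad A=-\frac{b}{a+2},\qquad
B=\frac{a(A^2-c)}{2(a+1)(a+3)}.
\]
For $a=0$ we have $A=B=0$, so the right side of (\ref{bc}) is asymptotic to
$4t^2/\pi$ and $\ty\sim t^3/(3\pi)$, as required by (\ref{t2}). For
$a=\mp\frac12$ we compare non-integer powers. Such a power $t^m$ in $\ty$ enters
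the left side at order $t^{m-1}$, but the right side only from order $t^m$
onwards. The lowest non-integer power on the right is therefore the one supplied
by $y$, namely $A^2\kappa t^{a+2}/(a+1)^2$. Consequently the lowest in $\ty$ is
\[
Ct^{a+3},\qquad C=\frac{A^2\kappa}{2(a+1)^2(a+2)(a+3)}.
\]
For $a=-\frac12$ we get $A=\frac13$, $B=-\frac1{45}$, $C=8/(135\pi)$, and for
$a=\frac12$ we get $A=\frac15$, $C=8/(3^3\cdot5^3\cdot7\pi)$. These are the
conditions in (\ref{t1}) and (\ref{t4}).

It remains to check uniqueness. Any series solution $\ty$ of (\ref{main}) with
the stated boundary condition is $O(t)$ and is not linear. We can thus
differentiate (\ref{main}) and divide by $2\ty''$ to obtain
\[
t(t\ty'')'-(a+2)g=(4\ty'+b)z+t\big(2(\ty')^2+b\ty'+c(z+a)\big).
\]
A term $t^m$ of $\ty$ contributes $m(m+a+1)(m-a-3)t^{m-1}$ on the left, and
enters the right side only from order $t^m$ onwards. So each coefficient is
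determined by the earlier ones, except that of $t^{a+3}$, which the boundary
condition prescribes. This completes the proof.

\medskip
We close with two remarks. First, the substitution (\ref{def}) is forced by
(\ref{der}) and is already present in \cite{FW00}. Passing through a quadratic
relation to reach a second degree equation is in the spirit of Fokas and
Ablowitz \cite{FA82} (see also \cite{SM98}), and (\ref{bc}) is analogous to
Okamoto's formulas \cite{Ok87} for the canonical variables in terms of the
Hamiltonian and its derivatives. The contribution here is the calculation
(\ref{id})--(\ref{slope}), which goes from one second degree equation to the
other with no Painlev\'e equation or Hamiltonian system in between. Second, that
calculation is valid for arbitrary $a,b,c$, wherever $yy'y''\ne0$. It therefore
applies also to the Bessel kernel of general order $a$, for which $b=-\frac12$,
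$c=0$ \cite{TW94b}, and to the $N\times N$ Laguerre unitary ensemble, for which
$b=-(2N+a)$, $c=1$ \cite{TW94c}. In these cases (\ref{main}) is the equation
governing the density of the smallest eigenvalue, a quantity studied in
\cite{FW02} by means of $\tau$-function theory.

\end{document}
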